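\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\title[Optimal bound on multiplicities]
{The optimal bound on multiplicities \\ of Gorenstein canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\begin{abstract}
We determine the largest multiplicity of a Gorenstein canonical singularity of given dimension and embedding dimension, by showing that the upper bound of Huneke and Watanabe is attained in every dimension at least three and in every codimension. This gives the optimal function in Kawakita's boundedness theorem, whose exponential growth rate is the golden ratio. We then prove that a singularity attaining the bound has a Gorenstein tangent cone and minimal log discrepancy one. We also extend Kawakita's theorem on four-folds with a terminal piece to all dimensions.
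\end{abstract}

\maketitle

In his approach to the boundedness of minimal log discrepancies, Kawakita proved two inequalities for a Gorenstein canonical singularity \cite[Theorem 2.2]{K11}. Its multiplicity is bounded by a function $m(e)$ of its embedding dimension $e$, and its minimal log discrepancy is bounded by the product of its dimension and its multiplicity. The second has been superseded by the recent preprint \cite{L26} of Landi, where the sharp bound by the dimension is obtained. For the first, the best result is due to Huneke and Watanabe \cite{HW15}: in dimension $d$ the multiplicity is at most
\begin{align*}
\mu(d,e):=\binom{e-d+\lfloor(d-1)/2\rfloor}{e-d}+\binom{e-d+\lfloor(d-2)/2\rfloor}{e-d}.
\end{align*}
They observed that their parallel bound for $F$-pure rings is sharp, but did not decide whether this one is. The aim of this paper is to find the optimal $m(e)$.

Our main result, Theorem \ref{thm:main}, is that $\mu(d,e)$ is attained for all $e>d\ge3$. Hence the optimal $m(e)$ equals $\max_d\mu(d,e)$, which has the order of $\varphi^e/\sqrt{e}$ for the golden ratio $\varphi$. The singularities are total spaces of deformations of the Stanley--Reisner schemes of cyclic polytopes. We do not write down these deformations. Instead we show that the existence of a deformation with canonical total space survives two operations, a weighted degeneration and a hyperplane section, and that an alternation of the two leads from one cyclic polytope to the next.

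Next we study the case of equality on a general curve section. Theorem \ref{thm:equality} says that the tangent cone is then Gorenstein and the minimal log discrepancy is one. In particular the bound of Huneke and Watanabe is strict for terminal singularities. It also answers their question on tangent cones for varieties in characteristic zero. The same curve yields Theorem \ref{thm:piece}, which removes both the dimension and the terminality from the hypotheses of Kawakita's four-fold theorem \cite[Theorem 4.1]{K11}.

We do not determine the optimal bound within the class of terminal singularities. In the last section we show that its natural candidate, valid in dimension three, is false in dimension four.

\section{Bounds on multiplicities}
The ground field $k$ is algebraically closed of characteristic zero. A \textit{singularity} $x\in X$ is the germ of a scheme of finite type at a closed point, and we shrink $X$ freely. We write $(\cO_X,\fm)$ for its local ring and $\ell$ for length. If $X$ is normal and Gorenstein and $\omega$ generates its canonical sheaf, then a prime divisor $F$ over $X$ has \textit{log discrepancy} $a_F(X)=1+\ord_F\omega$, and $\mld_xX$ is the infimum of $a_F(X)$ over all $F$ with centre $x$. Such an $X$ is \textit{canonical} if $a_F(X)\ge1$ for all $F$, and \textit{terminal} if $a_F(X)\ge2$ for all exceptional $F$. A Gorenstein singularity is canonical if and only if it is rational \cite[Corollary 5.24]{KM98}.

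\begin{problem}\label{prb:m}
Determine the largest multiplicity $m(e)$ of a Gorenstein canonical singularity of embedding dimension at most $e$.
\end{problem}

The finiteness of $m(e)$ is the first part of \cite[Theorem 2.2]{K11}. Binomial bounds on multiplicities go back to the work \cite{H97} of Helmke on log canonical centres. They were established for rational and $F$-pure singularities in \cite{HW15}, and for Du Bois singularities by Park in \cite{P25}. In the Gorenstein case duality gives the much smaller bound below, whose proof will be recalled in Section \ref{sec:equality}.

\begin{theorem}[Huneke--Watanabe {\cite[Theorem 5.1]{HW15}}]\label{thm:HW}
A Gorenstein canonical singularity of dimension $d\ge2$ and embedding dimension $e>d$ has multiplicity at most $\mu(d,e)$.
\end{theorem}

Complete intersections attain this bound when $e-d\le2$, and there are further classical examples in small codimension or small dimension. However, cones over projective varieties cannot attain it in general. Already for $d=3$ one would need a del Pezzo surface of degree $e-1$ with Du Val singularities, which forces $e\le10$. On the other hand $\mu(d,e)$ is the number of facets of the cyclic polytope of dimension $d-1$ with $e-1$ vertices. This is why Stanley--Reisner rings give the sharpness for $F$-pure rings in \cite[Remark 5.2]{HW15}. These rings are not even domains, and our task is to deform them to canonical singularities.

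A \textit{coordinate arrangement} is a reduced union of coordinate subspaces of an affine space, or equivalently a subscheme defined by square-free monomials. Its \textit{complex} is the simplicial complex formed by the sets of indices whose coordinate axes span a subspace of the arrangement. An arrangement is Gorenstein if its complex is homeomorphic to a sphere \cite[Section 5.6]{BH98}. We shall recognise canonical singularities by the following lemma, a variant of criteria of Fedder and Watanabe \cite{FW89} and of Schwede \cite{S07}.

\begin{lemma}\label{lem:criterion}
Let $Z$ be a singularity and $t\in\fm$ a non-zero-divisor. Suppose that $S=\{t=0\}$ is isomorphic to the germ at the origin of a Gorenstein coordinate arrangement, and that $Z\setminus S$ is normal and canonical. Then $Z$ is Gorenstein and canonical.
\end{lemma}

\begin{proof}
The germ $Z$ is Gorenstein because $S$ is. It is regular at the generic points of the reduced Cartier divisor $S$, so it is normal by Serre's criterion. At a singular point of codimension one, $S$ is transversally a union of coordinate axes, and there are exactly two axes since $S$ is Gorenstein. As $\omega_Z(S)|_S=\omega_S$, the different on the normalisation $S^\nu$ is the conductor divisor. It is thus a reduced sum of coordinate hyperplanes on each component of $S^\nu$.

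Inversion of adjunction \cite{K07} states that $(Z,S)$ is log canonical near $S$ if $S^\nu$ with the different is log canonical, and this is the case here. Hence $a_F(Z)\ge\ord_Ft\ge1$ when the centre of $F$ lies in $S$. For the other $F$ we have $a_F(Z)\ge1$ by assumption.
\end{proof}

We also need the standard fact that a high jet determines the multiplicity.

\begin{lemma}\label{lem:jet}
Let $x\in X$ and $x'\in X'$ be Cohen--Macaulay singularities of the same dimension $d$. If $\cO_X/\fm^n\simeq\cO_{X'}/\fm'^n$ for some $n>\mult_{x'}X'$, then they have the same multiplicity and embedding dimension.
\end{lemma}

\begin{proof}
The embedding dimensions agree since $n\ge2$. The multiplicity of $X$ is the least colength of an ideal $J$ generated by $d$ elements of $\fm$. If $J+\fm^n$ has colength $l<n$, then $\fm^l\subset J+\fm^n$, so $\fm^l\subset J$ by Nakayama's lemma and $J$ has colength $l$. Hence $\min\{\mult_xX,n\}$ depends only on $d$ and $\cO_X/\fm^n$.
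\end{proof}

\section{Sharpness in arbitrary dimension}
The following theorem solves Problem \ref{prb:m}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item\label{itm:exist}
For all integers $e>d\ge3$ there exists a Gorenstein canonical singularity of dimension $d$, embedding dimension $e$ and multiplicity $\mu(d,e)$.
\item\label{itm:optimal}
For $e\ge3$ we have $m(e)=\max_{2\le d<e}\mu(d,e)$. The ratio of $m(e)$ to $\varphi^e/\sqrt{e}$, where $\varphi=(1+\sqrt5)/2$, lies between two positive constants.
\end{enumerate}
\end{theorem}

For instance $m(3),\ldots,m(10)$ are $2,3,4,6,9,14,20,30$. Dimension two is excluded from (\ref{itm:exist}) only because Du Val singularities, of multiplicity $\mu(2,3)=2$, have embedding dimension three.

We say that a closed subscheme $V\subset\bA^n$ through the origin is \textit{liftable} if, for some $r\ge1$, there exists a Gorenstein canonical germ $Z\subset\bA^n\times\bA^r$ at the origin on which the coordinates $T=(T_1,\ldots,T_r)$ of $\bA^r$ form a regular sequence cutting out the germ of $V$. No bound on $r$ is imposed. Therefore the section of a liftable scheme by a linear form is again liftable, provided that the form is a non-zero-divisor at the origin. Indeed one may regard the form as one more coordinate $T_{r+1}$.

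The other operation is a degeneration. Give the coordinates $x_i$ of $\bA^n$ positive integral weights $w_i$ and write $z^wx=(z^{w_1}x_1,\ldots,z^{w_n}x_n)$. The \textit{degenerating family} of $V$ is the scheme-theoretic closure $\cV\subset\bA^n\times\bA^1$ of
\begin{align*}
\{(x,z)\mid z\ne0,\ z^wx\in V\}.
\end{align*}
Its fibre $\cV_0$ at $z=0$ is defined by the initial forms $\ini g$, the parts of lowest weight, of the functions $g$ in the ideal of $V$.

\begin{lemma}\label{lem:degeneration}
If $V$ is liftable and $\cV_0$ is a Gorenstein coordinate arrangement, then the total space $\cV$ is liftable.
\end{lemma}

\begin{proof}
Let $A$ be the local ring of $\bA^n$ at the origin, $I\subset A$ the ideal of $V$, and $A_p$ the ideal generated by the monomials of weight at least $p$. Choose $g_1,\ldots,g_q\in I$ whose initial forms, of weights $a_1,\ldots,a_q$, generate the ideal of $\cV_0$. Successive cancellation of initial forms and Krull's intersection theorem give
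\begin{align}\label{eqn:standard}
I\cap A_p=\sum_iA_{p-a_i}g_i
\end{align}
for all $p$. In particular the $g_i$ generate $I$. Fix finitely many homogeneous generators of the module of relations among the $\ini g_i$. Let $\sum_i\rho_i\ini g_i=0$ be one of them, with $\rho_i$ of weight $b-a_i$. By (\ref{eqn:standard}) applied to $\sum_i\rho_ig_i\in I\cap A_{b+1}$, there is a relation $\sum_ir_ig_i=0$ with $r_i-\rho_i\in A_{b-a_i+1}$.

Take $Z\subset\bA^n\times\bA^r$ as in the definition of liftability, with ideal $\tilde{I}$. Since $T$ is a regular sequence on $Z$, we have $\tilde{I}\cap(T)=(T)\tilde{I}$. Hence the $g_i$ lift to generators $\tilde{g}_i$ of $\tilde{I}$, and each of the above relations lifts to a relation $\sum_i\tilde{r}_i\tilde{g}_i=0$ with $\tilde{r}_i\equiv r_i$ modulo $(T)$. Take an integer $N$ greater than all the $a_i$ and all the $b$, and set
\begin{align*}
G_i:=z^{-a_i}\tilde{g}_i(z^wx,z^NT),\qquad R_i:=z^{a_i-b}\tilde{r}_i(z^wx,z^NT).
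\end{align*}
These functions are regular at the origin of $\bA^n\times\bA^1\times\bA^r$. They satisfy $\sum_iR_iG_i=0$, and they reduce to $\ini g_i$ and $\rho_i$ modulo $z$.

Let $\cZ$ be the germ defined by the $G_i$. Its section by $z$ is the Gorenstein coordinate arrangement $\cV_0\times\bA^r$. The function $z$ is a non-zero-divisor on $\cZ$. For, if $zf=\sum_iu_iG_i$, then $(u_i)$ modulo $z$ is a relation among the $\ini g_i$. After subtracting a combination of the relations $(R_i)$, every $u_i$ becomes divisible by $z$, and so $f\in(G_1,\ldots,G_q)$.

The morphism $(x,z,T)\mapsto(z^wx,z^NT)$ sends the origin to the origin, and together with $z$ it identifies $\cZ\setminus\{z=0\}$ with an open subset of $Z\times(\bA^1\setminus0)$. Thus $\cZ$ is Gorenstein canonical by Lemma \ref{lem:criterion}. The sequence $z,T$ is regular on $\cZ$, hence so is $T,z$. It follows that $\cZ\cap\{T=0\}$ is the closure of its part where $z\ne0$, which is the germ of $\cV$.
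\end{proof}

Now fix an integer $s\ge2$. A sequence $b=(b_1<\cdots<b_c)$ of integers is \textit{alternating} if all the differences $b_{i+1}-b_i$ are odd. For $c\ge1$ let $\Sigma_c\subset\bA^{s+c}$ be the coordinate arrangement whose components are the subspaces $x_{b_1}=\cdots=x_{b_c}=0$, for all alternating $b$ in $\{1,\ldots,s+c\}$. By Gale's evenness condition its complex is the boundary of the cyclic polytope of dimension $s$ with $s+c$ vertices, though we shall use only the definition.

\begin{proposition}\label{prp:liftable}
For every $c\ge1$, the complex of $\Sigma_c$ is a sphere and $\Sigma_c$ is liftable.
\end{proposition}

On the level of complexes the induction below is a form of Shemer's sewing construction \cite{S82}. A different algebraic recursion for these rings, by unprojection, was found by B\"ohm and Papadakis \cite{BP12}. For $s=2$ the scheme $\Sigma_c$ is a cycle of planes, which is the central fibre of the mirror families of Gross, Hacking and Keel \cite{GHK15}. Our two operations were suggested by the effect of blow-ups on those families.

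\begin{proof}
The arrangement $\Sigma_1$ is the hypersurface $x_1\cdots x_{s+1}=0$. Its complex is the boundary of a simplex, and it lifts to the smooth variety $x_1\cdots x_{s+1}=T_1$. We assume the assertion for $c$ and prove it for $c+1$.

We work in $\bA^{s+c+1}$ with coordinates $x_0,\ldots,x_{s+c}$. Define monomials by $p_0=x_0$, $p_1=x_1$ and $p_{j+1}=x_{j+1}p_{j-1}$, so that $p_j$ is the product of the $x_i$ with $i\le j$ and $i\equiv j$ modulo two. In what follows $b$ runs through the alternating sequences of length $c$ in $\{1,\ldots,s+c\}$. Note that $b_1\le s+1$. Set
\begin{align*}
L_b:=\{x_{b_1}=\cdots=x_{b_c}=0\},\qquad M_b:=L_b\cap\{p_{b_1-1}=0\}.
\end{align*}
The components of $M_b$ correspond to the alternating sequences $(b_0,b_1,\ldots,b_c)$ with $b_0\ge0$. Hence $\bigcup_bM_b$ is $\Sigma_{c+1}$, with the indices shifted by one. Since $b_0$ and $b_1$ have opposite parity,
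\begin{align}\label{eqn:vanish}
p_{j-1}=p_j=0\quad\text{on $M_b$ whenever $b_1\le j$.}
\end{align}
Consider the coordinate arrangements
\begin{align*}
U_j:=\bigcup_{b_1\le j}M_b\cup\bigcup_{b_1>j}L_b\quad(0\le j\le s+1),\qquad W_j:=U_j\cap\{p_j=0\}\quad(0\le j\le s).
\end{align*}
The scheme-theoretic intersection $W_j$ is indeed reduced, because $p_j$ is a square-free monomial. We have $W_0\simeq\Sigma_c$ and $W_s=\Sigma_{c+1}$.

First we show that the complex of each $W_j$ is a sphere. For $1\le j\le s$ let $\sigma$ and $\tau$ be the simplices on the indices occurring in $p_{j-1}$ and $p_j$. Let $\Gamma$ be the complex of $\bigcup_{b_1\le j}M_b$, and $\Lambda$ the complex generated by the sets $\{j+1,\ldots,s+c\}\setminus b$ with $b_1>j$. Then the complexes of $W_{j-1}$ and $W_j$ are respectively
\begin{align*}
\Gamma\cup(\partial\sigma*\tau*\Lambda)\qquad\text{and}\qquad\Gamma\cup(\sigma*\partial\tau*\Lambda).
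\end{align*}
By (\ref{eqn:vanish}) no face of $\Gamma$ contains $\sigma$ or $\tau$, so $\Gamma$ meets both joins inside $\partial\sigma*\partial\tau*\Lambda$. The balls $\partial\sigma*\tau$ and $\sigma*\partial\tau$ admit a homeomorphism fixing their common boundary $\partial\sigma*\partial\tau$. Its join with the identity of $\Lambda$ glues with the identity of $\Gamma$. Thus the complexes of all the $W_j$ are homeomorphic to that of $\Sigma_c$. In particular every $W_j$ is Gorenstein.

For $1\le j\le s+1$ let $V_j$ be $U_j\cap\{p_j=p_{j-1}\}$ with its reduced structure. By (\ref{eqn:vanish}) it is the union of the reduced hypersurfaces
\begin{align*}
V_{j,b}:=\begin{cases}M_b&\text{if $b_1\le j$,}\\L_b\cap\{p_j=p_{j-1}\}&\text{if $b_1>j$}\end{cases}
\end{align*}
of the spaces $L_b$. In the second case $V_{j,b}$ is irreducible, and $x_{b_1},\ldots,x_{b_c}$ are the only coordinates vanishing on it. In both cases $b$ is recovered from any component of $V_{j,b}$, as the $c$ largest indices of the coordinates vanishing on that component. Hence $V_{j,b}$ and $V_{j,b'}$ have no common component for $b\ne b'$.

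The scheme $V_1$ is the copy of $\Sigma_c$ in the hyperplane $x_0=x_1$, so it is liftable, whereas $V_{s+1}=\Sigma_{c+1}$. It remains to show, for $1\le j\le s$, that $V_{j+1}$ is liftable if $V_j$ is. As $p_{j-1}$ and $p_j$ are non-constant monomials in disjoint sets of variables, there are positive integral weights for which the weight of $p_{j-1}$ exceeds that of $p_j$ by one. The degenerating family $\cV$ of $V_j$ is then the reduced union of the hypersurfaces
\begin{align*}
\cV_b:=\begin{cases}M_b\times\bA^1&\text{if $b_1\le j$,}\\(L_b\times\bA^1)\cap\{p_j=zp_{j-1}\}&\text{if $b_1>j$}\end{cases}
\end{align*}
of the spaces $L_b\times\bA^1$. It lies in $U_j\times\bA^1$, and $p_j-zp_{j-1}$ vanishes on it by (\ref{eqn:vanish}). Therefore its fibre at $z=0$ is a closed subscheme of the reduced scheme $W_j$. The two have the same support, so they are equal. By Lemma \ref{lem:degeneration}, $\cV$ is liftable, and in particular Gorenstein at the origin.

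The linear form $z-x_{j+1}$ vanishes on no component of $\cV$. Hence the section $V'=\cV\cap\{z=x_{j+1}\}$ is liftable, and Gorenstein at the origin. The substitution $z=x_{j+1}$ turns the equation $p_j=zp_{j-1}$ on $L_b$ into $p_j=0$ if $b_1=j+1$, and into $p_j=p_{j+1}$ if $b_1>j+1$. Thus $\cV_b\cap\{z=x_{j+1}\}=V_{j+1,b}$ as schemes for every $b$. A generic point of $V_{j+1,b}$ lies on no other $V_{j+1,b'}$, hence on no other $\cV_{b'}$, so $V'$ is reduced there. Being Cohen--Macaulay and generically reduced, the germ of $V'$ is reduced, and it coincides with that of $V_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
(\ref{itm:exist})
Set $s=d-1$, $c=e-d$ and $\Sigma=\Sigma_c$. The alternating sequences in $\{1,\ldots,s+c\}$ are given by $b_i=i+\epsilon+2a_i$, with $\epsilon\in\{0,1\}$ and $0\le a_1\le\cdots\le a_c\le\lfloor(s-\epsilon)/2\rfloor$. Their number, which is the multiplicity of $\Sigma$, is therefore $\mu(d,e)$. Each index is omitted by one of the alternating sequences $(1,\ldots,l,l+3,\ldots,c+2)$ with $0\le l\le c$, and these are available since $s\ge2$. So no coordinate vanishes on $\Sigma$, and its embedding dimension is $s+c=e-1$.

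By Proposition \ref{prp:liftable}, $\Sigma$ is Gorenstein and is cut out from a Gorenstein canonical germ $Z$ by a regular sequence $T_1,\ldots,T_r$. These functions span a free linear system on $Z\setminus\Sigma$. After a general linear change of them, the germ $Z'=Z\cap\{T_2=\cdots=T_r=0\}$ is normal and canonical outside $\Sigma$ by Bertini's theorem \cite[Lemma 5.17]{KM98}. Take $N>\mu(d,e)$ and define
\begin{align*}
X:=\{T_1=u^N\}\subset Z'\times\bA^1.
\end{align*}
It is flat over the $u$-line with central fibre $\Sigma$, and $X\setminus\Sigma$ is \'etale over $Z'\setminus\Sigma$. Hence $X$ is Gorenstein canonical of dimension $d$ by Lemma \ref{lem:criterion}. Moreover $\cO_X/(u^N)\simeq\cO_\Sigma[u]/(u^N)$. By Lemma \ref{lem:jet}, $X$ has the same multiplicity $\mu(d,e)$ and embedding dimension $e$ as $\Sigma\times\bA^1$.

(\ref{itm:optimal})
The function $\mu(d,e)$ is non-decreasing in $e$, and $\mu(2,e)=2$ is attained by Du Val singularities. So the formula for $m(e)$ follows from (\ref{itm:exist}) and Theorem \ref{thm:HW}. Since
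\begin{align*}
\mu(2r+1,e)=\binom{e-1-r}{r}+\binom{e-2-r}{r-1},\qquad\mu(2r+2,e)=2\binom{e-2-r}{r},
\end{align*}
the number $m(e)$ lies between $\max_r\binom{e-1-r}{r}$ and its double. This maximum has the order of $\varphi^e/\sqrt{e}$ by Stirling's formula.
\end{proof}

\section{Maximal multiplicity}\label{sec:equality}
We call an exceptional prime divisor of the normalised blow-up of $X$ at $x$ a \textit{Rees divisor}.

\begin{theorem}\label{thm:equality}
Let $x\in X$ be a Gorenstein canonical singularity of dimension $d\ge2$, embedding dimension $e=d+c>d$ and multiplicity $\mu(d,e)$.
\begin{enumerate}
\item\label{itm:crepant}
Every Rees divisor has log discrepancy one. In particular $\mld_xX=1$, and $X$ is not terminal.
\item\label{itm:cone}
The ring $\gr_\fm\cO_X$ is Gorenstein. If $d=2r+1$ is odd, then its minimal free resolution is pure with degrees $r+1,\ldots,r+c-1,2r+c$.
\end{enumerate}
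\end{theorem}

Huneke and Watanabe asked in \cite[Question 5.3]{HW15} whether $\gr_\fm\cO_X$ is Gorenstein with such a pure resolution. The purity fails in even dimension, as is shown by the cone over a general intersection of a quadric and a cubic in $\bP^5$, of multiplicity $\mu(4,6)=6$.

Following \cite{K11}, we cut $X$ down to a curve. For the moment let $x\in X$ be any normal Gorenstein singularity of dimension $d\ge2$ and multiplicity $m$. Take a log resolution $\bar{X}\to X$ with $\fm\cO_{\bar{X}}=\cO_{\bar{X}}(-E)$, and put $K=K_{\bar{X}/X}$. Let $h_1,\ldots,h_{d-1},h$ be general linear combinations of generators of $\fm$. Then $C=\{h_1=\cdots=h_{d-1}=0\}$ is a reduced Gorenstein curve. By Bertini's theorem its normalisation $\bar{C}$ is the intersection of the strict transforms of the divisors $h_i=0$. Among the exceptional divisors on $\bar{X}$, the curve $\bar{C}$ meets exactly the Rees divisors, transversally at general points. The ring $\cO_0=\cO_C/(h)$ is artinian Gorenstein of length $m=\deg E|_{\bar{C}}$, and we denote its maximal ideal by $\fn$.

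Adjunction shows that $\omega_{\bar{C}}$ is the pull-back of $\omega_C$ twisted by $(K-(d-1)E)|_{\bar{C}}$. By duality for the Gorenstein curve $C$, its conductor $\fc$ and the number $\delta=\ell(\cO_{\bar{C}}/\cO_C)$ therefore satisfy
\begin{align}\label{eqn:conductor}
\fc=\cO_{\bar{C}}\bigl((K-(d-1)E)|_{\bar{C}}\bigr),\qquad2\delta=(d-1)m-\deg K|_{\bar{C}}.
\end{align}
This is the form in which we use the Riemann--Roch computation of \cite[Lemmata 2.3 and 2.4]{K11}.

\begin{proof}[Proof of Theorem \textup{\ref{thm:equality}}]
We begin by recalling the proof of Theorem \ref{thm:HW}. Since $K\ge0$, we have $\fm^d\cO_{\bar{C}}\subset h\fc\subset h\cO_C$ by (\ref{eqn:conductor}). Hence $\fn^d=0$, as in \cite[Proposition 2.5]{K11}. Set $\lambda_l=\ell(\cO_0/\fn^l)$, which is at most $\binom{c+l-1}{c}$ because $\cO_0$ has embedding dimension $c$. The ideal $(0:\fn^{d-l})$ contains $\fn^l$ and has length $\lambda_{d-l}$ by Gorenstein duality. For $a=\lceil d/2\rceil$ and $b=\lfloor d/2\rfloor$ this gives $m\le\lambda_a+\lambda_b\le\mu(d,e)$.

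Under our assumption both are equalities. So $(0:\fn^b)=\fn^a$, and $\cO_0/\fn^a$ is a polynomial ring in $c\ge1$ variables modulo the $a$-th power of the ideal of the variables. For $1\le l\le b$ it follows that
\begin{align*}
(0:\fn^{d-l})=(\fn^a:\fn^{a-l})=\fn^l.
\end{align*}
Taking annihilators, we obtain $(0:\fn^{d-l})=\fn^l$ for all $0\le l\le d$. This means that $\gr_\fn\cO_0$ is Gorenstein with socle in degree $d-1$. It also gives $\lambda_l+\lambda_{d-l}=m$, whence $\sum_{l=1}^n\lambda_l=nm-(d-1)m/2$ for $n\ge d$.

Let $\fm_C$ be the maximal ideal of $\cO_C$. For $l\ge1$ consider the exact sequence
\begin{align*}
0\to(\fm_C^l:h)/\fm_C^{l-1}\to\cO_C/\fm_C^{l-1}\xrightarrow{\ h\ }\cO_C/\fm_C^l\to\cO_0/\fn^l\to0,
\end{align*}
and let $\tau_l$ be the length of its first term. For large $n$ we have $\fm_C^n\subset\fm^n\cO_{\bar{C}}\subset\cO_C$, so
\begin{align*}
nm-\delta\le\ell(\cO_C/\fm_C^n)=\sum_{l=1}^n(\lambda_l-\tau_l)=nm-\frac{(d-1)m}{2}-\sum_{l=1}^n\tau_l.
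\end{align*}
By (\ref{eqn:conductor}) this reads $\deg K|_{\bar{C}}+2\sum_{l=1}^n\tau_l\le0$. All the terms are non-negative, hence zero. The vanishing of $K|_{\bar{C}}$ is (\ref{itm:crepant}).

The vanishing of all the $\tau_l$ says that the initial form of $h$ is a non-zero-divisor in $\gr_{\fm_C}\cO_C$. Sally's descent \cite[Lemma 2.2]{HM97} asserts that if the quotient of a local ring by a superficial sequence of length $i$ has an associated graded ring of positive depth, then the original associated graded ring has depth greater than $i$. Applied to $h_1,\ldots,h_{d-1}$, it shows that $\gr_\fm\cO_X$ is Cohen--Macaulay. The initial forms of $h_1,\ldots,h_{d-1},h$ are then a regular sequence with quotient $\gr_\fn\cO_0$. Thus $\gr_\fm\cO_X$ is Gorenstein, and its resolution ends in degree $d-1+c$ at the $c$-th step.

If $d=2r+1$, then $a=r+1$ and there is no equation of degree at most $r$. We conclude as in \cite{S80}. For $1\le i<c$ the generators at the $i$-th step have degree at least $r+i$, and by self-duality they have degree at most $(2r+c)-(r+c-i)=r+i$.
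\end{proof}

\section{Terminal pieces}
Kawakita proved in \cite[Theorem 4.1]{K11} that $\mult_xX\le2$ and $\mld_xX\le5-\mult_xX$ for a Gorenstein terminal four-fold singularity, under the assumption that a general hyperplane section has a terminal piece. By adjunction the assumption amounts to the existence of a Rees divisor $F$ of $X$ with $a_F(X)>\ord_F\fm+1$. Formula (\ref{eqn:conductor}) gives the following extension.

\begin{theorem}\label{thm:piece}
Let $x\in X$ be a normal Gorenstein singularity of dimension $d\ge2$ which has a Rees divisor $F$ with $a_F(X)>(d-3)\ord_F\fm+1$. Then $\mult_xX\le2$ and $\mld_xX\le d+1-\mult_xX$.
\end{theorem}

\begin{proof}
Let $R$ be the completion of $\cO_C$. A point of $F\cap\bar{C}$ determines a minimal prime $P$ of $R$, and the branch $R/P$ has multiplicity $n=\ord_F\fm$. Let $k[[t]]$ be its normalisation and $\delta_0\ge n-1$ the colength of $R/P$ in $k[[t]]$. By (\ref{eqn:conductor}) the component of the conductor of $R$ on this branch is $t^\kappa k[[t]]$, where
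\begin{align*}
\kappa=(d-1)n-(a_F(X)-1)<2n.
\end{align*}
Let $P'=(0:P)$ be the intersection of the other minimal primes, and set $i=\ell(R/(P+P'))$. The ideal $P'$ is the canonical module of $R/P$, and it maps injectively into $R/P$. In the chain
\begin{align*}
t^\kappa k[[t]]\subset P'\subset R/P\subset k[[t]]
\end{align*}
the first inclusion is the $R$-dual of the last, so both have colength $\delta_0$. Hence $\kappa=2\delta_0+i$, which forces $\delta_0=n-1$ and $i\le1$.

If $i=0$, then there is only one branch and $R=k+t^nk[[t]]$. In this case $\fn^2=0$, so the Gorenstein ring $\cO_0$ has length at most two. If $i=1$, then the maximal ideal of $R$ is $P\oplus P'$. Thus each of $R/P$ and $R/P'$ has its maximal ideal as its canonical module, and so it is the endomorphism ring of its maximal ideal. A reduced one-dimensional local ring with this property is regular. Therefore $R$ has multiplicity two.

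In either case $\mult_xX\le2$, so $\cO_0$ has embedding dimension at most one and $X$ is a normal divisor on a smooth variety $A$. Precise inversion of adjunction \cite{EMY03} states that $\mld_xX=\mld_x(A,X)$. The blow-up of $A$ at $x$ shows that the right-hand side is at most $d+1-\mult_xX$.
\end{proof}

\section{Concluding remarks}
One would like to bring the minimal log discrepancy into the optimal bound. For $1\le a\le d-2$, the product of $\bA^{a-1}$ with a singularity in Theorem \ref{thm:main} has minimal log discrepancy $a$ and multiplicity $\mu(d-a+1,e-a+1)$, where $d$ and $e$ are the dimension and embedding dimension of the product. It is tempting to expect that no larger multiplicity occurs when $\mld_xX\ge a$. This is true for $a=1$, and for terminal three-folds by Theorem \ref{thm:piece}, where it is due to Reid \cite{R83}. For a terminal four-fold it would bound the multiplicity by $\mu(3,e-1)=e-2$, which is false.

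\begin{proposition}\label{prp:example}
There exists a Gorenstein terminal four-fold singularity whose multiplicity and embedding dimension are both equal to twelve.
\end{proposition}

\begin{proof}
Let $Y$ be the affine cone over the Segre embedding of $(\bP^1)^3$, with coordinates $y_{ijl}=a_ib_jc_l$ for $i,j,l\in\{0,1\}$. Put $\alpha=a_0/a_1$, $\beta=b_0/b_1$ and $\gamma=c_0/c_1$. The toric variety $Y$ is Gorenstein, and its canonical sheaf is generated by $dy_{000}\wedge dy_{111}\wedge d\log\alpha\wedge d\log\beta$. The morphism $(y_{000},y_{111})\colon Y\to\bA^2$ is flat, and its central fibre $S$ is the coordinate arrangement of a hexagon. For $g(t)=t_1^{2N}+t_2^{2N+1}$ with $N>12$, form the base change
\begin{align*}
\tilde{X}:=\{y_{000}=g(t),\ y_{111}=g(-t)\}\subset Y\times\bA^2.
\end{align*}
It is Gorenstein, with generator $\omega=dt_1\wedge dt_2\wedge d\log\alpha\wedge d\log\beta$. Where $g(-t)\ne0$, it is the smooth hypersurface $g(-t)\alpha\beta\gamma=g(t)$. By symmetry it is smooth wherever $t\ne0$, and hence normal. The involution $\iota$ given by $y_{ijl}\mapsto y_{1-i,1-j,1-l}$ and $t\mapsto-t$ preserves $\omega$ and acts freely where $t\ne0$. So $X=\tilde{X}/\iota$ is Gorenstein, and smooth outside the image of $\{t=0\}$.

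Let $F$ be a divisor over $X$ with centre in this image, and $\tilde{F}$ a divisor over $\tilde{X}$ above it, with ramification index $\rho\in\{1,2\}$. Then $\rho\,a_F(X)=1+\ord_{\tilde{F}}\omega$. We compute on the birational model $(\bP^1)^2\times\bA^2$ with coordinates $\alpha,\beta,t$. Since $\omega/(t_1t_2)$ has logarithmic poles, we have $1+\ord_{\tilde{F}}\omega\ge\ord_{\tilde{F}}(t_1t_2)\ge2$. If $\rho=2$, then $\iota$ preserves $\ord_{\tilde{F}}$ and acts trivially on its residue field. As $\iota$ inverts $\alpha$ and $\beta$, these restrict to $\pm1$ on $\tilde{F}$. The centre of $\tilde{F}$ on the model is then a closed point at which $\omega$ is regular, so $1+\ord_{\tilde{F}}\omega\ge4$. Thus $X$ is terminal.

The schemes $\tilde{X}$ and $S\times\bA^2$ agree equivariantly modulo $(t_1,t_2)^{2N}$, and this ideal is generated by products of $N$ invariant quadrics. Hence $X$ and $X'=(S\times\bA^2)/\iota$ agree modulo the $N$-th powers of their maximal ideals at the origin. By Lemma \ref{lem:jet} it suffices to compute on $X'$. Label the coordinates of $S$ cyclically as $u_1,\ldots,u_6$, so that $\iota$ exchanges $u_i$ and $u_{i+3}$. The ring of invariants is minimally generated by the three sums $u_i+u_{i+3}$, the three monomials $t_jt_l$ and the six products $t_j(u_i-u_{i+3})$. Thus the embedding dimension is twelve. The reduced scheme $X'$ has three components. Each has normalisation $\bA^4$, on which the maximal ideal generates the ideal $(u_i,u_{i+1})+(t_1,t_2)^2$ of multiplicity four. Thus the multiplicity is twelve.
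\end{proof}

By Theorem \ref{thm:equality} the multiplicity of a Gorenstein terminal singular point is always less than $\mu(d,e)$, and by Proposition \ref{prp:example} it can exceed $\mu(d-1,e-1)$. We do not know the optimal bound in this class. At the opposite extreme, we do not know whether $\mld_xX=d-1$ alone, without the hypothesis of Theorem \ref{thm:piece}, forces a double point.

\end{document}
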